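\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\Sp}{\mathrm{Sp}}

\title[Antiparallel $4$-moves, symmetric bands, symplectic colorings]
{Antiparallel $4$-moves, centrally symmetric bands, and symplectic colorings of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study knots up to antiparallel $4$-moves, which insert or remove four half twists between oppositely oriented strands. These moves preserve the specialization $P(K;\sqrt{-1},z)$ of the HOMFLYPT polynomial, and Ueki conjectured that they unknot every knot for which it equals $1$.

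We disprove that conjecture. We construct ribbon knots with $P(K;\sqrt{-1},z)=1$ whose bridge number cannot be lowered below any prescribed bound by these moves. Consequently, every value of $P(K;\sqrt{-1},z)$ is shared by infinitely many equivalence classes of knots.

Additionally, we show that the conjecture cannot be repaired by adding finitely many finite type invariants and finitely many counts of representations into finite groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Antiparallel $4$-moves}
A \underline{$k$-move} inserts or removes $k$ consecutive half twists between two strands of a link. Nakanishi conjectured in 1979 that $4$-moves unknot every knot, \cite[Problem 1.59]{Ki}. That problem is open. Askitas showed recently that $4$-moves reduce every knot to one with trivial Alexander polynomial, \cite{As}, and Ueki verified the conjecture for prime knots up to $14$ crossings, \cite{Ue}.

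A move on an oriented link is \underline{parallel} or \underline{antiparallel} according to the directions of the two strands. The antiparallel $4$-moves alone do not unknot all knots. Fox's obstruction to that comes from the Alexander polynomial mod $2$, \cite{Fo}. Przytycki's finer one, \cite{Pr}, comes from the HOMFLYPT polynomial $P(L;v,z)$, which we normalize by
\begin{equation}\label{e.skein}
v^{-1}P(L_+)-vP(L_-)=zP(L_0),\qquad P(\text{unknot})=1.
\end{equation}
Its value at $v=i=\sqrt{-1}$ is preserved by antiparallel $4$-moves. Ueki proposed that there are no other obstructions:

\begin{conjecture}[\cite{Ue}]\label{c.U}
A knot $K$ can be unknotted by antiparallel $4$-moves if and only if $P(K;i,z)=1$.
\end{conjecture}

He verified it for all prime knots up to $14$ crossings. He also proved that antiparallel $4$-moves reduce $K$ to a knot with trivial Alexander polynomial precisely when $\Delta_K\equiv 1$ mod $2$.

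Our main result shows that Conjecture \ref{c.U} is false, and that it stays false after adding finitely many obstructions of two standard kinds.

\begin{theorem}[Proof in Sec. \ref{s.proof}]\label{t.main}
For all integers $n\geq 1$ and $g>n!$ there is a ribbon knot $K$ such that:\\
(1) $P(K;i,z)=1$.\\
(2) Every finite type invariant of order at most $n$ has the same value on $K$ and on the unknot.\\
(3) Every homomorphism from $\pi_1(S^3-K)$ to a group of order at most $n$ has cyclic image.\\
(4) Every knot obtained from $K$ by antiparallel $4$-moves and parallel $6$-moves has bridge number at least $2g$. In particular, these moves do not unknot $K$.
\end{theorem}

\begin{corollary}[Proof in Sec. \ref{s.proof}]\label{c.fibers}
For every knot $J$, the knots $K$ satisfying $P(K;i,z)=P(J;i,z)$ form infinitely many classes up to antiparallel $4$-moves.
\end{corollary}

Since $P(K)\in\Z[v^{\pm 2},z^2]$ for knots, (1) implies that $\Delta_K\equiv 1$ mod $2$. Hence, by the result of Ueki quoted above, there are also counterexamples to Conjecture \ref{c.U} with trivial Alexander polynomial.

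\subsection{Approach through a central symmetry}
Let $\iota(x)=-x$ for $x\in\R^3$. It extends to an orientation reversing involution of $S^3=\R^3\cup\{\infty\}$ fixing $0$ and $\infty$. A \underline{symmetric graph} is a union $\Gamma=L\cup\gamma\subset\R^3$, where
\begin{itemize}
\item $L$ is an oriented link which $\iota$ maps onto itself, reversing its orientation and exchanging its components in pairs,
\item $\gamma$ is an $\iota$-invariant arc which joins a component $O$ of $L$ to $\iota O$ and is otherwise disjoint from $L$.
\end{itemize}
The arc $\gamma$ necessarily passes through $0$. If $L=O\cup\iota O$, we call $\Gamma$ a \underline{symmetric handcuff}. In Sec. \ref{s.sym} we associate with it two knots, $K_1(\Gamma)$ and $K_{-1}(\Gamma)$, which are band sums of $O$ and $\iota O$ along $\gamma$.

\begin{proposition}[Proof in Sec. \ref{s.sym}]\label{p.sym}
If $\Gamma=L\cup \gamma$ is a symmetric handcuff and $L$ is the unlink, then $P(K_{\pm1}(\Gamma);i,z)=1$.
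\end{proposition}

This identity comes from the symmetry and not from a sequence of moves. It places no restriction on how half of $\gamma$ is embedded, and we use that freedom to introduce a different obstruction.

\subsection{Connection with symplectic groups}
Let $\la\cdot,\cdot\ra$ be a symplectic form on $V=\F_3^{2g}$, where $g\geq 2$, and let $G=\Sp(V)$. For $a\in V-\{0\}$ let
$$T_a(w)=w+\la w,a\ra\, a,$$
and let $\T\subset G$ be the set of these transvections. A \underline{$g$-coloring} of an oriented knot is an epimorphism of its group onto $G$ which sends the positive meridians to $\T$.

\begin{proposition}[Proof in Sec. \ref{s.col}]\label{p.col}
The existence of a $g$-coloring is preserved by antiparallel $4$-moves and by parallel $6$-moves. A knot with a $g$-coloring has bridge number at least $2g$.
\end{proposition}

Most of the paper is devoted to constructing knots to which Propositions \ref{p.sym} and \ref{p.col} apply simultaneously.

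The idea of obstructing moves by non-abelian quotients of link groups is due to Dabkowski and Przytycki, who used Burnside groups, \cite{DP1,DP2}. Transvections over $\F_3$ are among the classes of elements of order $3$ studied in \cite{AH}, and colorings by transvections appear in \cite{NN}. Routing bands so as to realize a given quotient of a knot group goes back to \cite{GA,Jo}, and crossing changes which preserve a coloring are used in \cite{KM}. Part (2) of Theorem \ref{t.main} relies on Stanford's braid commutator argument, \cite{St}.

We make no attempt to find a small counterexample. We also stress that our results do not decide Nakanishi's conjecture, because parallel $4$-moves need not preserve our colorings.

\section{Preliminaries}

\subsection{The HOMFLYPT polynomial at $v=i$}
Suppose that $L'$ is obtained from $L$ by inserting four positive crossings between antiparallel strands, and let $L_0$ be the oriented smoothing of $L'$ at any of them. Applying \eqref{e.skein} twice gives
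$$P(L')=v^4P(L)+(v+v^3)zP(L_0).$$
Hence $P(L';i,z)=P(L;i,z)$, as observed in \cite{Pr}.

Reversing the orientations of all components does not change $P$. By \eqref{e.skein}, the polynomial of the mirror image of $L$ is $P(L;-v^{-1},z)$. Since $-i^{-1}=i$, we have

\begin{lemma}\label{l.mirror}
$P(L;i,z)$ is unchanged by taking the mirror image of $L$ and by reversing its orientation.
\end{lemma}

\subsection{Transvections over $\F_3$}\label{ss.trans}
We use the following classical facts, valid for $g\geq 2$, see \cite[Ch. III and V]{Ar}. The group $G$ acts transitively on non-zero vectors and on \underline{hyperbolic planes}, that is, non-degenerate $2$-dimensional subspaces of $V$. Every proper normal subgroup of $G$ lies in the center $\{\pm1\}$, and $G/\{\pm 1\}$ is non-abelian and simple. In particular,
\begin{equation}\label{e.noncentral}
\text{if $x\in G$ is not central, then $[x,y]$ is not central for some $y\in G$.}
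\end{equation}

Note that $T_a=T_b$ if and only if $a=\pm b$, and that $hT_ah^{-1}=T_{h(a)}$. Hence $\T$ is a conjugacy class. We say that $h\in G$ is \underline{supported} on a hyperbolic plane $W$ if it is the identity on $W^\perp$.

\begin{lemma}\label{l.trans}
Let $A,B\in\T$.\\
(1) $(AB^{-1})^2$ and $(AB)^3$ commute with $A$ and $B$.\\
(2) $M=AB^{-1}$ has order $4$ if and only if $A$ and $B$ do not commute. In that case $M$ is supported on a hyperbolic plane, and the only pairs $(A',B')\in\T\times\T$ with $A'B'^{-1}=M$ are $(A,B)$ and $(MAM^{-1},MBM^{-1})$.\\
(3) If $A$ and $B$ do not commute, then for each $\varepsilon=\pm1$ there is $D\in\T$ with $D^\varepsilon AD^{-\varepsilon}=B$.
\end{lemma}

\begin{proof}
Let $A=T_a$ and $B=T_b$. If $\la a,b\ra=0$, then $A$ and $B$ commute and $M^3=1$, so there is nothing more to prove. Otherwise we may assume that $\la a,b\ra=1$. Then $A$ and $B$ are supported on the plane $W$ spanned by $a,b$, and in that basis
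$$A=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\quad
B=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
AB^{-1}=\begin{pmatrix}2&-1\\-1&1\end{pmatrix},\quad
AB=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.$$
The last two matrices have traces $0$ and $1$ in $\F_3$. Hence $(AB^{-1})^2=(AB)^3=-1$ on $W$. This proves (1) and shows that $M$ has order $4$.

Since $M$ has no eigenvectors in $W$, the image of $M-1$ is $W$. Therefore every pair $(A',B')$ as in (2) corresponds to an ordered pair of distinct lines in $W$. There are $12$ such pairs. The map $(A',B')\mapsto A'B'^{-1}$ sends them equivariantly to the $6$ elements of order $4$ in $\Sp(W)=\mathrm{SL}_2(\F_3)$, which form a single conjugacy class. Hence each fiber has two elements. The two pairs listed in (2) are distinct, because $M(a)\neq\pm a$.

Finally, (3) follows from $T_{a-b}(a)=b$ and $T_{a+b}^{-1}(a)=-b$.
\end{proof}

\subsection{Invisible braids}
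From now on we fix $n\geq 1$ and $g>e$, where $e=n!$.

We view the pure braid group $P_N$ as a group of mapping classes of a disk with $N$ punctures. A pure braid is \underline{invisible} if it lies both in the $(n+1)$-st term of the lower central series of $P_N$ and in the normal subgroup generated by the $e$-th powers of Dehn twists.

\begin{lemma}\label{l.invisible}
Suppose that a ball meets a knot $K$ in a trivial braid, with strands oriented arbitrarily, and that $K'$ is obtained by replacing it with an invisible braid $\beta$. Then $K$ and $K'$ have the same finite type invariants of order at most $n$. Furthermore, their groups have the same number of homomorphisms to every group $F$ of order at most $n$.
\end{lemma}

\begin{proof}
The first claim is due to Stanford, \cite{St}. We recall the argument. The augmentation ideal $I$ of $\Z P_N$ is spanned by differences of braids related by one crossing change. Since $\beta-1\in I^{n+1}$, the difference $K'-K$ is a linear combination of resolutions of singular knots with $n+1$ double points.

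The $e$-th power of the Dehn twist along a curve $c$ changes a based loop by inserting into it conjugates of $c^{\pm e}$. These are killed by every homomorphism to $F$. Hence $\beta$ acts trivially on the set of homomorphisms from the group of the punctured disk to $F$. The second claim follows by van Kampen's theorem.
\end{proof}

Join a base point $*$ in the interior of a disk to $k$ punctures by straight segments, numbered in cyclic order, and let $x_1,\dots,x_k$ be the corresponding positive loops around the punctures. Split this sequence into $n+1$ non-empty consecutive blocks, with products $y_0,\dots,y_n$, and let
\begin{equation}\label{e.word}
\omega(y_0,\dots,y_n)=[\dots[[y_0^{\,e},y_1],y_2],\dots,y_n].
\end{equation}
Let $\beta_\omega\in P_{k+1}$ be the braid in which $*$ travels along $\omega$ and the punctures stay still. A \underline{cabling} of a pure braid replaces each of its strands by one or more nearby translates of it.

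\begin{lemma}\label{l.cable}
Every cabling of $\beta_\omega$ is invisible.
\end{lemma}

\begin{proof}
Point pushing and cabling are homomorphisms, so a cabling of $\beta_\omega$ is a commutator of weight $n+1$. Since $y_0$ is represented by a simple loop, pushing $*$ along it is a product of powers of Dehn twists along disjoint curves, \cite[Sec. 4.2]{FM}. That remains true after cabling. Hence $y_0^{\,e}$ is sent to a product of $e$-th powers of Dehn twists and of their inverses, and $\omega$ lies in the normal closure of $y_0^{\,e}$.
\end{proof}

\section{Symplectic colorings of knots}\label{s.col}

\begin{proof}[Proof of Proposition \ref{p.col}]
Let $A,B\in\T$ be the images of the Wirtinger generators of two adjacent strands. Let $\varepsilon=1$ if these strands are parallel and $\varepsilon=-1$ otherwise. With the strands named suitably, passing through a full twist conjugates both $A$ and $B$ by $(AB^\varepsilon)^{\pm1}$. By Lemma \ref{l.trans}(1), they return to their initial values after two full twists if $\varepsilon=-1$, and after three if $\varepsilon=1$. The elements assigned to the arcs inside the twist region are determined by $A,B$ and lie in the group which they generate. Hence each of the two moves induces a bijection on homomorphisms sending positive meridians to $\T$, and it preserves their images.

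The group of a $b$-bridge knot is generated by $b$ meridians. Their images $T_{a_1},\dots,T_{a_b}$ fix every vector orthogonal to $a_1,\dots,a_b$. Since $G$ fixes no non-zero vector, they can generate $G$ only if $b\geq 2g$.
\end{proof}

\section{Knots of symmetric handcuffs}\label{s.sym}

Let $\Gamma=L\cup\gamma$ be a symmetric handcuff. Bands with core $\gamma$ attached to $L$ at both ends differ from one another by half twists. A band is \underline{coherent} if the knot obtained by surgery along it has an orientation extending that of $L$. Of two bands differing by one half twist, exactly one is coherent.

There is an $\iota$-invariant band $b_0$. To construct it, choose a band along one half of $\gamma$ and take the union with its image. The two halves fit together at $0$, because $\iota$ preserves every line through $0$. Let $b_j$ denote $b_0$ with $j$ half twists added.

\begin{lemma}\label{l.coherent}
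The bands $b_1$ and $b_{-1}$ are coherent.
\end{lemma}

\begin{proof}
It suffices to show that $b_0$ is not coherent. Suppose that it is, and let $K$ be the resulting oriented knot. The two edges of $b_0$ are oriented in opposite directions. Near $0$, the map $\iota$ exchanges these edges and reverses tangent vectors, so it preserves the orientation of $K$. On the other hand, $\iota$ reverses the orientation of $K\cap L$. Since $K$ is connected, this is a contradiction.
\end{proof}

We denote by $K_{\pm1}(\Gamma)$ the oriented knots obtained from $L$ by surgery along $b_{\pm1}$.

\begin{proof}[Proof of Proposition \ref{p.sym}]
Since $\iota$ reverses the orientation of $S^3$, it sends $b_1$ to $b_{-1}$. Hence $K_{-1}(\Gamma)$ is the reversed mirror image of $K_1(\Gamma)$. By Lemma \ref{l.mirror}, their polynomials have a common value $Q$ at $v=i$.

These two knots also differ by a change of one crossing between the edges of the band. The edges are antiparallel, so the oriented smoothing of that crossing cuts the band and yields $L$. The two-component unlink has the polynomial $(v^{-1}-v)/z$. Therefore \eqref{e.skein} at $v=i$ reads
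$$(i^{-1}-i)\,Q=i^{-1}-i,$$
and $Q=1$.
\end{proof}

\section{Colorings of symmetric graphs}\label{s.graphs}

For a symmetric graph $\Gamma=L\cup\gamma$ let $\pi(\Gamma)=\pi_1(S^3-\Gamma,\infty)$. We orient $\gamma$ arbitrarily and denote a positive meridian of it by $m$.

The involution $\iota$ induces an automorphism $\iota_*$ of $\pi(\Gamma)$. It sends $m$ to a conjugate of $m^{\pm1}$. It also sends positive meridians of $L$ to positive meridians of $L$, because $\iota$ reverses the orientations of both $S^3$ and $L$. For a homomorphism $\rho:\pi(\Gamma)\to G$ let
$$\wh\rho=(\rho,\ \rho\circ\iota_*):\pi(\Gamma)\to G\times G.$$
We call $\rho$ a \underline{full coloring} of $\Gamma$ if
\begin{itemize}
\item[(C1)] it sends the positive meridians of $L$ to $\T$,
\item[(C2)] $\rho(m)$ has order $4$,
\item[(C3)] $\wh\rho$ is onto.
\end{itemize}

\begin{lemma}\label{l.toknot}
If a symmetric handcuff $\Gamma$ has a full coloring, then $K_1(\Gamma)$ or $K_{-1}(\Gamma)$ has a $g$-coloring.
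\end{lemma}

\begin{proof}
A regular neighborhood of $\gamma$ is a ball which meets $K_1(\Gamma)$ in the two edges of the band. On its boundary, choose positive meridians $x,x'$ at the ends of one edge and $y,y'$ at the ends of the other, so that
$$xy^{-1}=x'y'^{-1}$$
is a meridian of $\gamma$ and the group of $K_1(\Gamma)$ is the quotient of $\pi(\Gamma)$ by the relations $x'=x$, $y'=y$. The band $b_{-1}$ differs from $b_1$ by a full twist. Hence the group of $K_{-1}(\Gamma)$ is obtained by equating $x',y'$ instead with the conjugates of $x,y$ by $(xy^{-1})^{\pm1}$.

Let $\rho$ be a full coloring. By (C2), $M=\rho(xy^{-1})$ has order $4$. By Lemma \ref{l.trans}(2), the pair $(\rho(x'),\rho(y'))$ is either $(\rho(x),\rho(y))$ or its conjugate by $M$. By Lemma \ref{l.trans}(1), the latter is also its conjugate by $M^{-1}$. Hence $\rho$ factors through one of the two knot groups. It is onto by (C3).
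\end{proof}

\subsection{An initial example}

\begin{lemma}\label{l.start}
There is a symmetric graph with a full coloring.
\end{lemma}

\begin{proof}
Let $O=S^1\times\{1\}\subset\R^2\times\R$ be oriented counterclockwise, and let $\iota O=S^1\times\{-1\}$ be oriented clockwise. Let $\gamma$ be the segment from $(1,0,1)$ to $(-1,0,-1)$. Let $R$ be the boundary of the rectangle $\{0\}\times[\frac12,\frac32]\times[-2,2]$. It is a ring around one strand of $O$ and one strand of $\iota O$. Orient $R$ and $\iota R$ so that $\iota$ reverses the orientation of their union. Then
$$O\cup\iota O\cup R\cup\iota R\cup\gamma$$
is a symmetric graph. After enlarging $\iota O$ and tilting the rings, it has the diagram of Fig. \ref{f.start}.

\begin{figure}[h]
\begin{tikzpicture}[scale=1.15,
 over/.style={thick,preaction={draw=white,line width=5pt}}]
\draw[thick] (0,2.35) arc (90:270:0.22 and 0.85);
\draw[thick] (0,-0.65) arc (90:270:0.22 and 0.85);
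\draw[thick] (1,0)--(-2,0);
\draw[over] (0,0) circle (1);
\draw[over] (0,0) circle (2);
\draw[over] (0,0.65) arc (-90:90:0.22 and 0.85);
\draw[over] (0,-2.35) arc (-90:90:0.22 and 0.85);
\draw[thick,->] (1,0)--(0.3,0);
\draw[thick] (-2,0)--(-1.6,0);
\fill (1,0) circle (0.05);
\fill (-2,0) circle (0.05);
\draw[thick,->] (40:1) arc (40:50:1);
\draw[thick,->] (50:2) arc (50:40:2);
\node at (135:1.27) {$A$};
\node at (135:2.27) {$B$};
\node at (225:1.27) {$A$};
\node at (225:2.27) {$A$};
\node at (315:1.27) {$B$};
\node at (315:2.27) {$B$};
\node at (-0.25,0.2) {$M$};
\node at (-1.5,0.2) {$M'$};
\node at (0.35,2.4) {$C$};
\node at (0.35,-2.4) {$D$};
\end{tikzpicture}
\caption{The inner circle is $O$ and the outer one is $\iota O$. The arc $\gamma$ is horizontal and passes under $O$. The rings $R$ and $\iota R$ are labeled by $C$ and $D$.}
\label{f.start}
\end{figure}

Choose $a,b\in V$ with $\la a,b\ra=1$ and a vector $c\neq0$ orthogonal to both. Label the arcs of the diagram as shown, with
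$$A=T_a,\quad B=T_b,\quad C=T_c,\quad M=A^{-1}B,\quad M'=BA^{-1},$$
and with $D\in\T$ to be chosen below. We check the Wirtinger relations.

At the vertex on $O$, at the crossing of $\gamma$ with $O$, and at the vertex on $\iota O$, they read
$$MB^{-1}A=1,\qquad MA^{-1}M'^{-1}A=1,\qquad M'AB^{-1}=1,$$
and they hold. The relations at the crossings of $R$ hold because $C$ commutes with $A$ and $B$. The ring $\iota R$ passes under two oppositely oriented strands with equal labels. Therefore its label returns to $D$ after these two crossings, the short arc between them being labeled by a conjugate of $D$. Where $\iota R$ passes over these strands, it conjugates both of their labels by $D^{\varepsilon}$, for the same $\varepsilon=\pm1$. By Lemma \ref{l.trans}(3), we can choose $D$ so that this takes $A$ to $B$.

We have obtained a homomorphism satisfying (C1) and (C2). Now, for every $(T,T')\in\T\times\T$, add to the graph a small split unknot $U$ and its image $\iota U$, oriented so that the graph stays symmetric. This adds two free generators to its group, namely a positive meridian $\mu$ of $U$ and $\iota_*\mu$. Send them to $T$ and $T'$. Then the image of $\wh\rho$ contains $\T\times\T$. Hence it contains all $(T_1T_2^{-1},1)$ and $(1,T_1T_2^{-1})$ with $T_1,T_2\in\T$. The elements $T_1T_2^{-1}$ generate a non-central normal subgroup of $G$, that is, $G$ itself. This proves (C3).
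\end{proof}

\subsection{Moves preserving full colorings}
A \underline{chord} of a symmetric graph $\Gamma$ is an oriented arc $\alpha\subset\R^3$, disjoint from $\iota\alpha$, which meets $\Gamma$ exactly at its two endpoints, away from the vertices.

Fix a path from $\infty$ to a point of $\alpha$ close to its beginning. It determines a positive meridian $\mu$ of the edge on which $\alpha$ begins. Continued along $\alpha$, it determines a positive meridian $\mu'$ of the edge on which $\alpha$ ends. We call $\mu,\mu'$ the \underline{end meridians} of $\alpha$.

A thin ball neighborhood $N$ of $\alpha$ meets $\Gamma$ in a trivial $2$-string tangle. A \underline{clasp} along $\alpha$ pushes a finger of the first string along $\alpha$ and hooks it around the second string. We allow any twisting of the finger and either sign of the hook. A clasp or a band surgery along $\alpha$ is performed \underline{symmetrically} if we change $\Gamma$ in $N$ and make the $\iota$-image of that change in $\iota N$.

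\begin{lemma}\label{l.moves}
Let $\rho$ be a full coloring of $\Gamma=L\cup\gamma$ and let $\alpha$ be a chord with end meridians $\mu,\mu'$. Each of the following operations yields a symmetric graph with a full coloring:\\
(1) A symmetric clasp along $\alpha$, provided that $\wh\rho(\mu)$ and $\wh\rho(\mu')$ commute.\\
(2) A symmetric coherent band surgery along $\alpha$, provided that $\wh\rho(\mu)=\wh\rho(\mu')$ and that $\alpha$ joins $O$ to a component of $L$ other than $O$ and $\iota O$.
\end{lemma}

\begin{proof}
The new graph $\Gamma'$ is symmetric by construction. Let $Y$ be the complement in $S^3$ of $\Gamma$ and of the interiors of $N$ and $\iota N$. It lies in the complements of both graphs.

The group of $N-\Gamma$ is generated by $\mu$ and $\mu'$, whose images under $\rho$ commute. Hence the restriction of $\rho$ to the four-punctured sphere $\partial N-\Gamma$ factors through homology. In case (1), the new tangle in $N$ joins the same pairs of endpoints as the old one. Thus this restriction extends to $H_1(N-\Gamma')=\Z^2$, by sending the meridians of the two strings to $\rho(\mu)$ and $\rho(\mu')$. In case (2), it extends by sending the positive meridians of both new strings to $\rho(\mu)=\rho(\mu')$.

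The end meridians of $\iota\alpha$ are $\iota_*\mu$ and $\iota_*\mu'$, up to inversion for meridians of $\gamma$. The second coordinate of the assumption on $\wh\rho$ therefore gives an extension over $\iota N-\Gamma'$ in the same way. By van Kampen's theorem, there is $\rho':\pi(\Gamma')\to G$ which agrees with $\rho$ on $\pi_1(Y)$.

Every edge of $\Gamma'$ has a meridian in $Y$, so (C1) and (C2) hold for $\rho'$. Since the old tangles are trivial, $\pi_1(Y)\to\pi(\Gamma)$ is onto. Since $Y$ is $\iota$-invariant, $\wh{\rho'}$ and $\wh\rho$ agree on $\pi_1(Y)$. This gives (C3).
\end{proof}

\section{Detours}\label{s.detours}

We now show that every chord can be made to satisfy the algebraic conditions of Lemma \ref{l.moves} by winding it around $\gamma$ alone.

Let $\alpha$ be a chord. Join an interior point $*$ of $\alpha$ to $k$ points of $\gamma-\{0\}$ by arcs forming an embedded star, otherwise disjoint from $\Gamma\cup\alpha$. A regular neighborhood $Z$ of the star is a ball. We identify it with $D^2\times[0,1]$ so that the star is horizontal and $Z$ meets $\alpha\cup\gamma$ in a trivial braid on $k+1$ strands. By twisting this identification along the legs of the star, we arrange that all $k$ strands of $\gamma$ point upwards.

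A \underline{detour} of $\alpha$ replaces this trivial braid by $\beta_\omega$, for a word $\omega$ as in \eqref{e.word}. It changes $\alpha$ but it does not change $\Gamma$.

\begin{lemma}\label{l.detour}
Let $\rho$ be a full coloring of $\Gamma$. Let $\alpha_1,\dots,\alpha_r$ be chords which, together with their $\iota$-images, are pairwise disjoint. Denote the end meridians of $\alpha_j$ by $\mu_j,\mu_j'$, and let $h_1,\dots,h_r\in G\times G$. Then finitely many detours turn each $\alpha_j$ into a chord $\alpha_j'$ whose end meridians are sent by $\wh\rho$ to
$$\wh\rho(\mu_j)\quad\text{and}\quad h_j\,\wh\rho(\mu_j')\,h_j^{-1}.$$
The balls of these detours and their $\iota$-images can be chosen pairwise disjoint, each meeting $\bigcup_j(\alpha_j\cup\iota\alpha_j)$ in a single strand.
\end{lemma}

\begin{proof}
Let $H=G\times G$. We begin with two observations.

(a) \emph{Every element of $H$ is a non-empty product of conjugates of $\wh\rho(m)$.} Both coordinates of $\wh\rho(m)$ have order $4$, so they are not central. By \eqref{e.noncentral}, the normal closure of $\wh\rho(m)$ contains non-central elements of $G\times1$ and of $1\times G$. Hence it equals $H$. Inverses are not needed, because $H$ is finite.

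(b) \emph{Every element of $H$ is a product of values of $\omega(y_0,\dots,y_n)$ with $y_0,\dots,y_n\in H$.} Write $V$ as an orthogonal sum of $g$ copies of a hyperbolic plane, and let $y_0\in G$ permute them cyclically. Since $g>e$, the element $y_0^{\,e}$ is not central. Applying \eqref{e.noncentral} $n$ times, we find a non-central value of $\omega$ in $G$. The values of $\omega$ form a conjugation invariant set, so they generate $G$. Applying that to both factors of the finite group $H$ proves (b).

Use the fixed path and the initial part of $\alpha_j$ to regard loops based at points of $\alpha_j$ as elements of $\pi(\Gamma)$. The loops $x_1,\dots,x_k$ of a detour then become conjugates of $m$. Any sequence of conjugates of $m$ is realized by a suitable choice of the homotopy classes of the legs of the star. By (C3) and (a), we can thus give $\wh\rho(y_0),\dots,\wh\rho(y_n)$ arbitrary values in $H$.

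Detours at successive points of $\alpha_j$, with words representing $w_1,\dots,w_s\in\pi(\Gamma)$, keep $\mu_j$ fixed and conjugate $\mu_j'$ by $w_1\cdots w_s$. By (b), we can choose them so that $\wh\rho(w_1\cdots w_s)=h_j$.

Finally, choose all the stars at once. They are $1$-dimensional and $\iota$ acts freely on $\R^3-\{0\}$. Hence the required disjointness holds after putting them in general position and taking thin neighborhoods.
\end{proof}

\begin{corollary}\label{c.handcuff}
There is a symmetric handcuff with a full coloring.
\end{corollary}

\begin{proof}
Start with the graph of Lemma \ref{l.start}. If $L$ has more than two components, join $O$ by a chord to a component other than $O$ and $\iota O$. The map $\wh\rho$ sends both end meridians to $\T\times\T$, which is a single conjugacy class of $G\times G$. By Lemma \ref{l.detour}, we can make their images equal. Then Lemma \ref{l.moves}(2) lowers the number of components of $L$ by two. Repeat this until two components remain.
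\end{proof}

\section{Construction of the counterexamples}\label{s.proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\Gamma=O\cup\gamma\cup\iota O$ be a symmetric handcuff with a full coloring $\rho$, as in Corollary \ref{c.handcuff}.

\smallskip
\noindent\emph{Step 1: Trivializing $\Gamma$ by symmetric clasps.}
Choose a path $f:[-2,2]\to\Gamma$ with $f(-t)=\iota f(t)$ which runs once through $\iota O$ on $[-2,-1]$, through $\gamma$ on $[-1,1]$, and through $O$ on $[1,2]$. After a small equivariant isotopy, the vertical projection of $\Gamma$ is generic and $\Gamma$ meets the vertical axis only at $0$. The crossings of this diagram are then exchanged by $\iota$ in pairs.

Call a crossing wrong if its overpass has a smaller parameter than its underpass. Since $\iota$ changes the signs of both parameters and heights, wrong crossings come in pairs. Choose one crossing from each such pair, and let $\alpha_1,\dots,\alpha_r$ be the vertical chords at the chosen crossings. Suitable symmetric clasps along them change all wrong crossings. Denote the result by $\Gamma^0=L^0\cup\gamma^0$.

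The graph $\Gamma^0$ is isotopic to the one obtained by placing the projection of $f(t)$ at height $t$ and closing both loops by vertical segments. Each loop has a single maximum, so it is unknotted. The horizontal plane through $0$ separates the loops and meets $\gamma^0$ once. Hence $L^0$ is the unlink, and surgery along any band with core $\gamma^0$ gives the unknot.

\smallskip
\noindent\emph{Step 2: Keeping the coloring.}
Every element of $\T$ is supported on a hyperbolic plane. The same holds for the image under $\rho$ of any meridian of $\gamma$, by (C2), Lemma \ref{l.trans}(2) and the relation at a vertex of $\Gamma$. Since $g\geq 2$ and $G$ acts transitively on hyperbolic planes, one of any two such elements can be conjugated so that they are supported on orthogonal planes. They then commute.

Apply this in both coordinates to the end meridians $\mu_j,\mu_j'$ of $\alpha_j$. We obtain $h_j\in G\times G$ such that $\wh\rho(\mu_j)$ commutes with $h_j\wh\rho(\mu_j')h_j^{-1}$. Let $\alpha_1',\dots,\alpha_r'$ be the chords given by Lemma \ref{l.detour}, and let $\mathcal Z$ be the collection of the balls of their detours and of the $\iota$-images of those balls.

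Perform symmetric clasps of $\Gamma$ along $\alpha_1',\dots,\alpha_r'$. Choose them to agree with the clasps of Step 1 outside the balls of $\mathcal Z$. Inside each of these balls, let the finger consist of two translates of the chord, both here and in Step 1. This is possible because twists of a finger can be slid out of the balls. Denote the resulting symmetric handcuff by $\Gamma'=L'\cup\gamma'$.

The proof of Lemma \ref{l.moves}(1) changes the coloring only near the chord and its image, so it applies to all of these disjoint chords simultaneously. Hence $\Gamma'$ has a full coloring. By Lemma \ref{l.toknot}, one of the knots $K_{\pm1}(\Gamma')$ has a $g$-coloring. Let $K$ be that knot. By Proposition \ref{p.col}, it satisfies (4).

\smallskip
\noindent\emph{Step 3: $L'$ is the unlink.}
The graphs $\Gamma'$ and $\Gamma^0$ coincide outside the balls of $\mathcal Z$. In each such ball, $\Gamma^0$ is a trivial braid, while $\Gamma'$ is a braid $\beta_\omega$ with its moving strand doubled. (In the $\iota$-images of the detour balls we use the coordinates transported by $\iota$.)

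All stationary strands of these braids belong to $\gamma'$. Hence $L'$ meets each ball either not at all or in two translates of a single strand, which form a trivial braid. Therefore $L'$ is isotopic to the unlink $L^0$. Consequently, $K$ is a ribbon knot, and it satisfies (1) by Proposition \ref{p.sym}.

\smallskip
\noindent\emph{Step 4: The remaining invariants.}
Slide the twists of the band defining $K$ out of the balls of $\mathcal Z$, so that inside them its edges are translates of $\gamma'$. Then $K$ meets each of these balls in a cabling of a braid $\beta_\omega$, which is invisible by Lemma \ref{l.cable}. Replacing all these braids by trivial ones turns $K$ into the result of a band surgery on $L^0$ along $\gamma^0$, that is, into the unknot.

Now Lemma \ref{l.invisible} implies (2). It also shows that $\pi_1(S^3-K)$ has exactly $|F|$ homomorphisms to any group $F$ of order at most $n$. Those factoring through $H_1(S^3-K)=\Z$ account for all of them, which proves (3).
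\end{proof}

\begin{proof}[Proof of Corollary \ref{c.fibers}]
For every $g\geq2$, let $K_{(g)}$ be the knot constructed above with $n=1$. Since $P$ is multiplicative under connected sums,
$$P(J\#K_{(g)};i,z)=P(J;i,z).$$
The group of $J\#K_{(g)}$ maps onto that of $K_{(g)}$, preserving positive meridians, so $J\#K_{(g)}$ has a $g$-coloring. By Proposition \ref{p.col}, all knots related to it by antiparallel $4$-moves have bridge number at least $2g$. Hence each equivalence class contains $J\#K_{(g)}$ for only finitely many $g$.
\end{proof}

\end{document}
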